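\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\iH}{\mathcal{H}}
\newcommand{\iV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\udim}{\overline{\dim}_M}

\begin{document}

\title[Uniform dimension results by a union bound]{Uniform dimension results for fractional Brownian motion by a union bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
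Let $B$ be a fractional Brownian motion of Hurst index $\alpha$. Balka and Peres showed that if $D\subset[0,1]$ has modified Assouad dimension at most $\alpha$, then, almost surely, $B$ multiplies the Hausdorff and packing dimensions of all subsets of $D$ by $1/\alpha$. Their argument relies on strong local nondeterminism and an iteration along stopping times. We prove the same theorem by a single union bound, without any conditioning. A large set of times always contains $k+1$ points with comparable gaps, and scale invariance alone reduces such configurations to a compact family. We also give short proofs of two related characterizations from the same paper.
\end{abstract}

\maketitle

\section{Introduction}

We write $\dim_H$ for Hausdorff dimension and $\dim_P$ for packing dimension. Dimension formulas that hold for all sets of times at once go back to Kaufman~\cite{Ka}.

\begin{theorem*}[Kaufman]
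With probability one, a planar Brownian motion $\mathbf{B}$ satisfies $\dim_H \mathbf{B}(A)=2\dim_H A$ simultaneously for every $A\subset[0,1]$.
\end{theorem*}

Monrad and Pitt~\cite{MP} extended this to fractional Brownian motion in high enough dimension. On the line the statement fails, since the zero set has positive dimension and is mapped to a point. Balka and Peres~\cite{BP} recovered it by confining $A$ to a deterministic set $D$ that is small in the following sense.

\begin{definition}
For a bounded set $X\subset\R$ let $N_r(X)$ be the least number of closed intervals of length $r$ that cover $X$. Given $0<\eps<1$, let $\dim_A^\eps X$ be the infimum of those $\gamma$ for which there is a finite $C$ with
\[N_r(X\cap[x-R,x+R])\leq C(R/r)^\gamma\]
whenever $x\in X$, $0<r\leq 1$, and $R\geq r^{1-\eps}$. Put
\[\dim^\eps_{MA}X=\inf\Big\{\sup_i\dim^\eps_A X_i: X=\bigcup_{i=1}^\infty X_i\Big\}.\]
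The \emph{modified Assouad dimension} of $X$ is $\dim_{MA}X=\sup_{0<\eps<1}\dim^\eps_{MA}X$.
\end{definition}

In \cite{BP} the covers consist of balls of the metric space $X$. This changes $N_r$ by a bounded factor and gives the same dimensions.

From now on $0<\alpha<1$, and $\{B(t):t\in[0,1]\}$ is a real-valued fractional Brownian motion of Hurst index $\alpha$. Our purpose is to give a simple proof of the main theorem of \cite{BP}, which is Theorem~1.7 there; see also \cite[Section~15.1]{Fr}.

\begin{theorem}[Balka and Peres]\label{t:main}
Suppose that $D\subset[0,1]$ and $\dim_{MA}D\leq\alpha$. Then, with probability one, every $A\subset D$ satisfies
\[\dim_H B(A)=\frac{\dim_H A}{\alpha}\quad\text{and}\quad \dim_P B(A)=\frac{\dim_P A}{\alpha}.\]
\end{theorem}

We also reprove the two characterizations that accompany it, \cite[Theorems~1.8 and~1.9]{BP}.

\begin{theorem}[Balka and Peres]\label{t:p}
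An analytic set $D\subset[0,1]$ has $\dim_{MA}D\leq\alpha$ if and only if, with probability one, $\dim_P B(A)=(\dim_P A)/\alpha$ for every $A\subset D$.
\end{theorem}

\begin{theorem}[Balka and Peres]\label{t:mixed}
A set $D\subset[0,1]$ has $\dim_H D\leq\alpha$ if and only if, with probability one, $\dim_P B(A)\geq(\dim_H A)/\alpha$ for every $A\subset D$.
\end{theorem}

We keep Kaufman's general scheme, as does \cite{BP}: show that few points of a fine net are mapped into any one short interval, and then pull back covers. The difficulty lies in the first step. In \cite{BP} the conditional expectation of the number of such points is estimated scale by scale, by means of Pitt's strong local nondeterminism~\cite{P} applied at stopping times. This estimate is then iterated along a sequence of stopping times to get an exponential tail. The other standard approach to uniform dimension results for Gaussian processes bounds high moments of the count. It also needs a form of local nondeterminism, because it sums over tuples of times whose gaps have very different sizes; see \cite{MP,KWX}, and \cite{KLPX} for a recent account.

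Our observation is that such tuples can be ignored. If too many points of the net are mapped into a short interval, then some $k+1$ of them have gaps that agree up to a factor depending only on $k$. After rescaling, these configurations form a compact family. Hence all we need about their joint law is that the covariance matrices of $B$ are nonsingular. No conditional variances, stopping times, or moment estimates appear.

The counting in Lemma~\ref{l:comb} is the familiar argument behind the fact that Assouad dimension dominates Minkowski dimension. It is also related to the equilateral versus lacunary dichotomy of metric Ramsey theory~\cite{BLMN}. As far as we know, using it in place of local nondeterminism is new.

\bigskip

Section~\ref{s:prel} collects the standard facts we use. Section~\ref{s:key} contains the union bound, and Section~\ref{s:main} derives Theorem~\ref{t:main} from it. Section~\ref{s:char}, which is not needed for Theorem~\ref{t:main}, treats Theorems~\ref{t:p} and~\ref{t:mixed}.

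\section{Preliminaries}\label{s:prel}

The cardinality of a set $F$ is denoted by $|F|$. A set is \emph{$r$-separated} if its distinct points are at distance at least $r$. For a bounded set $X\subset\R$ and $s>0$ let $\iH^s_\infty(X)$ be the infimum of $\sum_i(\diam X_i)^s$ over all countable covers $\{X_i\}$ of $X$. Recall that
\begin{gather*}
\dim_H X=\inf\{s>0:\iH^s_\infty(X)=0\},\qquad
\udim X=\limsup_{r\to0+}\frac{\log N_r(X)}{\log(1/r)},\\
\dim_P X=\inf\Big\{\sup_i\udim X_i: X=\bigcup_{i=1}^\infty X_i\Big\}.
\end{gather*}
These dimensions do not change if the covering sets are required to be intervals with lengths in a fixed geometric sequence, and $r$ runs along that sequence. Both $\dim_H$ and $\dim_P$ are monotone and countably stable. A $\gamma$-H\"older map increases each of them by a factor of at most $1/\gamma$. See \cite{F} for this background.

The process $B$ is centered and Gaussian, has continuous paths, and
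\[\E(B(s)B(t))=\tfrac12\left(s^{2\alpha}+t^{2\alpha}-|s-t|^{2\alpha}\right).\]
In particular, for $t\geq0$ and $R>0$ with $t+R\leq1$, the processes $B(t+Ru)-B(t)$ and $R^\alpha B(u)$, indexed by $u\in[0,1]$, have the same law. By Kolmogorov's criterion, almost every path is $\gamma$-H\"older for all $\gamma<\alpha$. The only other property we need is classical, and we recall its proof.

\begin{fact}\label{f:nondeg}
If $0<u_1<\dots<u_k\leq1$, then the covariance matrix of the vector $(B(u_1),\dots,B(u_k))$ is nonsingular.
\end{fact}

\begin{proof}
A change of variables gives $|u|^{2\alpha}=c_\alpha\int_\R(1-\cos u\xi)|\xi|^{-1-2\alpha}\,\mathrm{d}\xi$ for some $c_\alpha>0$. Inserting this into the covariance, we get for real $a_1,\dots,a_k$ that
\[\Var\Big(\sum_{j=1}^k a_jB(u_j)\Big)=\frac{c_\alpha}{2}\int_\R\Big|\sum_{j=1}^k a_j(e^{iu_j\xi}-1)\Big|^2\frac{\mathrm{d}\xi}{|\xi|^{1+2\alpha}}.\]
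Exponentials with distinct frequencies are linearly independent, so this vanishes only if all $a_j$ are zero.
\end{proof}

\section{A key estimate}\label{s:key}

This section proves Theorem~\ref{t:key}. Fix an integer $k>1/\alpha$ and set
\[\eps=1/k\quad\text{and}\quad\delta_n=k^{-kn}\quad(n\geq0),\qquad\text{so that}\quad \delta_n^{-\eps}=k^n.\]
For $T\subset[0,1]$ let $T^{(n)}=\{s\in[0,1]:\dist(s,T)\leq\delta_n\}$. Condition \eqref{eq:sparse} below is a variant of the balancedness condition of \cite{BP}.

\begin{theorem}\label{t:key}
For each $n\geq1$ let $T_n\subset[0,1]$ be a deterministic $\delta_n$-separated set. Suppose that there is a constant $C$ such that
\begin{equation}\label{eq:sparse}
|T_n\cap[t,t+\delta_m]|\leq C\delta_n^{-\eps}(\delta_m/\delta_n)^\alpha\qquad\text{for all }0\leq m<n\text{ and }t\in T_n.
\end{equation}
Then, almost surely, there is an $n_0$ such that for all $n\geq n_0$ and all bounded $E\subset\R$,
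\begin{equation}\label{eq:key}
N_{\delta_n}\big(B^{-1}(E)\cap T_n^{(n)}\big)\leq 6\delta_n^{-5\eps}N_{\delta_n^\alpha}(E).
\end{equation}
\end{theorem}

The proof uses one definition and two lemmas.

\begin{definition}
A \emph{comb of order $m$} is a set of $k+1$ points $t_0<\dots<t_k$ in $[0,1]$ such that $t_k-t_0\leq\delta_m$ and $t_i-t_{i-1}\geq\delta_{m+1}$ for $1\leq i\leq k$.
\end{definition}

\begin{lemma}\label{l:comb}
Let $n\geq1$. If a $\delta_n$-separated set $F\subset[0,1]$ contains no comb of order less than $n$, then $|F|\leq k^n$.
\end{lemma}

\begin{proof}
Let $m<n$ and let $G\subset F$ be non-empty with $\diam G\leq\delta_m$. Put $t_0=\min G$, and let $t_{i+1}$ be the first point of $G$ in $[t_i+\delta_{m+1},1]$ as long as there is one. The point $t_k$ does not exist, for it would complete a comb of order $m$. So the intervals $[t_i,t_i+\delta_{m+1})$ split $G$ into at most $k$ sets of diameter less than $\delta_{m+1}$. Starting from $F$ and doing this for $m=0,\dots,n-1$, we split $F$ into at most $k^n$ sets of diameter less than $\delta_n$. Each of them is a single point.
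\end{proof}

\begin{lemma}\label{l:prob}
There is a constant $c=c(\alpha,k)$ such that for all $m\geq0$, all combs $Q$ of order $m$, and all $r>0$,
\[\P(\diam B(Q)\leq r)\leq c\,(r/\delta_m^\alpha)^k.\]
\end{lemma}

\begin{proof}
Let $t_0<\dots<t_k$ be the points of $Q$ and put $u_i=(t_i-t_0)/\delta_m$. The vector $(B(t_i)-B(t_0))_{i=1}^k$ has the law of $\delta_m^\alpha(B(u_i))_{i=1}^k$. Moreover, $(u_0,\dots,u_k)$ lies in the compact set defined by $u_0=0$, $u_k\leq1$, and $u_i-u_{i-1}\geq\delta_1$. On this set the determinant of the covariance matrix of $(B(u_i))_{i=1}^k$ is continuous, and it is positive by Fact~\ref{f:nondeg}. Hence this Gaussian vector has a density bounded by some $M=M(\alpha,k)$. Therefore
\[\P(\diam B(Q)\leq r)\leq\P\big(|B(u_i)|\leq r/\delta_m^\alpha\text{ for }1\leq i\leq k\big)\leq M(2r/\delta_m^\alpha)^k.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:key}]
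Let $r_n=\delta_n^{\alpha+3\eps}$. Call a comb $Q\subset T_n$ of order less than $n$ \emph{bad} if $\diam B(Q)\leq r_n$. There are at most $2/\delta_n$ choices for the first point of a comb in $T_n$, and \eqref{eq:sparse} bounds the number of choices for each of the other $k$ points. By Lemma~\ref{l:prob} and $k\eps=1$, the probability that $T_n$ contains a bad comb is at most
\[\sum_{m=0}^{n-1}\frac{2}{\delta_n}\left(\frac{C\delta_m^\alpha}{\delta_n^{\alpha+\eps}}\right)^k c\left(\frac{\delta_n^{\alpha+3\eps}}{\delta_m^\alpha}\right)^k=2cC^k\,n\delta_n.\]
This is summable in $n$. By the Borel--Cantelli lemma and H\"older continuity, almost surely the following hold for all large $n$: the set $T_n$ contains no bad comb, and $|B(s)-B(t)|\leq\delta_n^{\alpha-\eps}$ whenever $|s-t|\leq\delta_n$. Fix such an $n$. By Lemma~\ref{l:comb},
\begin{equation}\label{eq:count}
|T_n\cap B^{-1}(I)|\leq k^n=\delta_n^{-\eps}\qquad\text{for every interval $I$ of length $r_n$.}
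\end{equation}

It suffices to check \eqref{eq:key} when $E$ is an interval of length $\delta_n^\alpha$. Let $E'$ be the concentric closed interval of length $3\delta_n^{\alpha-\eps}$. Every point of $B^{-1}(E)\cap T_n^{(n)}$ is within $\delta_n$ of a point of $T_n\cap B^{-1}(E')$. As $E'$ is a union of $3\delta_n^{-4\eps}$ intervals of length $r_n$, by \eqref{eq:count} the latter set has at most $3\delta_n^{-5\eps}$ points. Taking two intervals of length $\delta_n$ for each of them gives \eqref{eq:key}.
\end{proof}

\section{The main theorem}\label{s:main}

It remains to apply Theorem~\ref{t:key} to nets of $D$ and to run the usual covering argument.

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $\dim$ stand for either $\dim_H$ or $\dim_P$. H\"older continuity shows that, almost surely, $\dim B(A)\leq(\dim A)/\alpha$ for all $A$. For the reverse inequality it suffices to prove, for each integer $k>1/\alpha$ and $\eps=1/k$, that almost surely
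\begin{equation}\label{eq:goal}
\dim(B^{-1}(E)\cap D)\leq\alpha\dim E+5\eps\qquad\text{for all bounded }E\subset\R.
\end{equation}
Indeed, we can then take $E=B(A)$ and let $k\to\infty$. The set $D$ is a countable union of sets $X$ with $\dim^\eps_A X<\alpha+\eps$, so by countable stability we may assume that $\dim_A^\eps D<\alpha+\eps$.

Let $T_n$ be a maximal $\delta_n$-separated subset of $D$, so that $D\subset T_n^{(n)}$. We check \eqref{eq:sparse}. If $\delta_m\geq\delta_n^{1-\eps}$, then for a constant $C$ depending only on $D$, $\alpha$, and $\eps$,
\[|T_n\cap[t,t+\delta_m]|\leq2N_{\delta_n}(D\cap[t,t+\delta_m])\leq C(\delta_m/\delta_n)^{\alpha+\eps}\leq C\delta_n^{-\eps}(\delta_m/\delta_n)^\alpha.\]
Otherwise the left-hand side is at most $1+\delta_m/\delta_n\leq2\delta_n^{-\eps}$. Thus Theorem~\ref{t:key} applies: almost surely, for all $n\geq n_0$ and all bounded $E$,
\begin{equation}\label{eq:cover}
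N_{\delta_n}(B^{-1}(E)\cap D)\leq6\delta_n^{-5\eps}N_{\delta_n^\alpha}(E).
\end{equation}

Taking logarithms gives $\udim(B^{-1}(E)\cap D)\leq\alpha\,\udim E+5\eps$. Applying this to the pieces of an arbitrary countable decomposition of $E$ proves \eqref{eq:goal} for packing dimension.

Now let $s>\dim_H E$. Cover $E$ by intervals $J_i$ of length $\delta_{n_i}^\alpha$, with $n_i\geq n_0$ and with $\sum_i\delta_{n_i}^{\alpha s}$ as small as we wish. Applying \eqref{eq:cover} to each $J_i$, we get
\[\iH_\infty^{\alpha s+5\eps}(B^{-1}(E)\cap D)\leq\sum_i6\delta_{n_i}^{-5\eps}\delta_{n_i}^{\alpha s+5\eps}=6\sum_i\delta_{n_i}^{\alpha s}.\]
So the left-hand side is zero, which proves \eqref{eq:goal} for Hausdorff dimension.
\end{proof}

\begin{remark}
Gaussianity entered only through H\"older continuity and the density bound in Lemma~\ref{l:prob}. Theorem~\ref{t:main} therefore holds, with the same proof, for every $\alpha$-self-similar process $X$ with stationary increments that has the following two properties. Its paths are $\gamma$-H\"older for all $\gamma<\alpha$. For each $k$, the vectors $(X(u_1),\dots,X(u_k))$ have densities that are uniformly bounded as $u$ ranges over any compact subset of $\{0<u_1<\dots<u_k\leq1\}$.
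\end{remark}

\section{The two characterizations}\label{s:char}

Both proofs in this section follow the strategy of \cite[Section~4]{BP}, with shorter constructions.

\subsection{Packing dimension}

The necessity part of Theorem~\ref{t:p} is deterministic. As in \cite{BP}, the pigeonhole principle provides large finite sets with small images, and these are assembled at rapidly decreasing scales.

\begin{lemma}\label{l:cluster}
Let $f\colon[0,1]\to\R$ be $\gamma$-H\"older for all $\gamma<\alpha$. Let $0<\theta<\alpha$, and put $s=\theta^2/2$ and $\sigma=s/(\alpha+s)$. If $X\subset[0,1]$ and $\dim^\theta_A X>\alpha+\theta$, then for arbitrarily small $r$ there is an $r$-separated set $S\subset X$ such that
\begin{equation}\label{eq:cluster}
|S|\geq r^{-s}\qquad\text{and}\qquad N_\rho(f(S))\leq2\rho^{-\sigma}\quad\text{for all }0<\rho\leq1.
\end{equation}
\end{lemma}

\begin{proof}
By assumption, for arbitrarily small $r$ there are $R\in[r^{1-\theta},1]$ and an $r$-separated set $S'\subset X$ with $\diam S'\leq2R$ and
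\[|S'|\geq(R/r)^{\alpha+\theta}\geq(R/r)^\alpha r^{-2s}.\]
Since $f$ is $(\alpha-s/2)$-H\"older, $f(S')$ is covered by $O((R/r)^\alpha r^{-s/2})$ intervals of length $r^\alpha$. So for small $r$ some $S\subset S'$ has $|S|=\lceil r^{-s}\rceil$ and $\diam f(S)\leq r^\alpha$. If $\rho\leq r^{\alpha+s}$, then $N_\rho(f(S))\leq|S|\leq2\rho^{-\sigma}$. Otherwise $N_\rho(f(S))\leq1+r^\alpha/\rho\leq2\rho^{-\sigma}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:p}]
One direction is contained in Theorem~\ref{t:main}. For the other, let $\dim_{MA}D>\alpha$ and let $f$ be any function as in Lemma~\ref{l:cluster}; almost every path of $B$ is one. We find $A\subset D$ with $\dim_P f(A)<(\dim_P A)/\alpha$.

Since $\dim^\theta_{MA}D$ increases as $\theta$ decreases, we can choose $0<\theta<\alpha$ with $\dim^\theta_{MA}D>\alpha+\theta$. Define $s$ and $\sigma$ as in the lemma. As $D$ is analytic, $D=g(Y)$ for a Polish space $Y$ and a continuous map $g$. Remove from $Y$ all open sets $V$ with $\dim^\theta_{MA}g(V)\leq\alpha+\theta$, and call the remaining closed set $Z$. The removed part is a countable union of such sets, and $\dim^\theta_{MA}$ is countably stable. Hence $Z\neq\emptyset$, and every non-empty relatively open $U\subset Z$ satisfies
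\[\dim^\theta_A g(U)\geq\dim^\theta_{MA}g(U)>\alpha+\theta.\]
Give $Z$ a compatible complete metric for which $g$ and $h=f\circ g$ are $1$-Lipschitz. To obtain one, add $|g(y)-g(z)|+|h(y)-h(z)|$ to any compatible complete metric.

We define finite sets $F_1\subset F_2\subset\cdots$ in $Z$, starting from a singleton $F_1$ and $\eta_0=1$. Given $F_j$, choose $z_j\in F_j$ and put $\eta_j=\min\{\eta_{j-1}/2,e^{-|F_j|}\}$. Let $U_j\subset Z$ be the open ball of radius $\eta_j$ about $z_j$. Lemma~\ref{l:cluster} gives $r_j\leq\eta_j$ and an $r_j$-separated set $S_j\subset g(U_j)$ satisfying \eqref{eq:cluster} with $r=r_j$. Form $F_{j+1}$ by adding to $F_j$ one preimage in $U_j$ of each point of $S_j$. We choose the $z_j$ so that every point of $F=\bigcup_jF_j$ is used infinitely often. Let $K$ be the closure of $F$. It lies within distance $2\eta_j$ of $F_j$ for each $j$, so it is compact. Put $A=g(K)$.

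If $\eta_{j+1}\leq\rho<\eta_j$, then $f(A)=h(K)$ lies within distance $2\rho$ of $h(F_j)\cup f(S_j)$. Thus
\[N_{5\rho}(f(A))\leq|F_j|+2\rho^{-\sigma}\leq\log(1/\rho)+2\rho^{-\sigma},\]
and so $\dim_P f(A)\leq\sigma<s/\alpha$.

Finally, let $A=\bigcup_iA_i$. By Baire's theorem there is an $i$ such that $g^{-1}(\overline{A_i})$ contains a non-empty relatively open subset of $K$. This subset meets $F$, so $S_j\subset\overline{A_i}$ for infinitely many $j$. Hence $\udim A_i=\udim\overline{A_i}\geq s$, and therefore $\dim_P A\geq s$.
\end{proof}

\subsection{The mixed inequality}

Here we apply Theorem~\ref{t:key} to sets $T_n$ that approximate each point of $D$ only for infinitely many $n$. They replace the balanced covers of \cite[Lemma~4.3]{BP}. We read them off from a measure with infinite upper density on $D$, a standard device going back to Rogers and Taylor~\cite{RT}.

\begin{proof}[Proof of Theorem~\ref{t:mixed}]
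If the inequality holds for $A=D$, then $\dim_H D\leq\alpha\dim_P B(D)\leq\alpha$. Conversely, let $\dim_H D\leq\alpha$. We may assume that $1\notin D$. Fix $k$, $\eps$, and $\delta_n$ as in Section~\ref{s:key}, and put $s=\alpha+\eps$. A \emph{cell of order $n$} is an interval $[p\delta_n,(p+1)\delta_n)\subset[0,1)$ with $p$ an integer.

For each $j\geq1$ take a cover $\iV_j$ of $D$ by cells with $\sum_{V\in\iV_j}(\diam V)^s\leq4^{-j}$. Placing mass $2^j(\diam V)^s$ at the left endpoint of $V$, for all $j$ and all $V\in\iV_j$, defines a finite measure $\mu$. Call a cell $I$ a \emph{record} if the ratio $\mu(I)/(\diam I)^s$ exceeds the corresponding ratio of every larger cell containing $I$. This ratio is unbounded along the cells containing any given $x\in D$, so $x$ lies in infinitely many records.

Let $T_n$ be the set of left endpoints of the records of order $n$. If $I'$ is a cell of order $m<n$, then each record of order $n$ inside $I'$ has mass greater than $(\delta_n/\delta_m)^s\mu(I')$. So there are at most $(\delta_m/\delta_n)^s$ of them, and \eqref{eq:sparse} holds with $C=2$.

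Fix a path for which \eqref{eq:key} holds for all large $n$. Let $E$ be bounded and let $t>\udim E$. Every point of $D$ lies in $T_n^{(n)}$ for infinitely many $n$. Hence for all large $N$,
\[\iH_\infty^{\alpha t+6\eps}(B^{-1}(E)\cap D)\leq\sum_{n\geq N}6\delta_n^{-5\eps}\delta_n^{-\alpha t}\delta_n^{\alpha t+6\eps}=6\sum_{n\geq N}\delta_n^\eps.\]
Letting $N\to\infty$ gives $\dim_H(B^{-1}(E)\cap D)\leq\alpha\,\udim E+6\eps$. By decomposing $E$ into countably many pieces we may replace $\udim E$ by $\dim_P E$. Now take $E=B(A)$ and let $k\to\infty$.
\end{proof}

\end{document}
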